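# Families of DFAs Have Small Canonical Forms, and Their Diameter Is the Exponent of Synthesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Families of DFAs (FDFAs) represent $\omega$-regular languages succinctly and support cheap Boolean operations. Two things limit their use. Every known canonical FDFA can be exponentially larger than the smallest FDFA, and to use an FDFA as a control objective one currently determinizes it, again at exponential cost.

We show that a canonical representation of the language can be computed in polynomial time from any normalized FDFA. From a duo-normalized FDFA of diameter $d$ it can be computed in time $n^{O(d)}$. We then determine the complexity of control. Markov decision processes with FDFA objectives can be solved in polynomial time under both acceptance conditions. Two-player games are PSPACE-complete for normalized FDFAs and EXPTIME-complete for duo-normalized ones. In the latter case they take time $n^{\Theta(d)}$, and the lower bound is unconditional.

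## 1 Introduction

The minimal DFA serves several purposes at once. It is canonical, it supports Boolean operations by a product construction, and it can be composed with a game or a probabilistic system. On infinite words these virtues are spread over different models. Deterministic parity automata (DPAs) compose well, but they are not canonical and their Boolean combinations can be exponentially larger.

Families of DFAs [3, 14, 16] grew out of the search for a Myhill–Nerode theorem for $\omega$-regular languages. With *normalized* acceptance, they are closed under Boolean operations by a product construction, they are at most polynomially larger than DPAs, and they can be exponentially smaller [2]. Fisman, Goldberg and Zimerman [12] introduced *duo-normalized* acceptance, which saves another exponential and keeps the cheap operations. They also defined the *diameter* of an FDFA, which gives its level in the Wagner hierarchy, and they proposed duo-normalized FDFAs for use in verification.

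This leaves two gaps. First, succinctness and canonicity have not been obtained together. The language "each of $a_1,\dots,a_k$ occurs infinitely often" has a normalized FDFA of size polynomial in $k$, while its periodic, syntactic, recurrent, limit and colorful FDFAs all have at least $2^k$ states. Second, an FDFA is not a deterministic monitor: to run it one must know the period of the input. Synthesis and the analysis of Markov decision processes (MDPs) therefore go through an exponential translation to DPAs.

We address both gaps. Below, $n$ is the size of the input and $d$ is the diameter of the FDFA.

**Theorem 1 (Canonical form).** *Every $\omega$-regular language $L$ has a representation $\mathrm{can}(L)$, unique up to isomorphism, as a sequence of history-deterministic co-Büchi automata. It can be computed in polynomial time from any normalized FDFA for $L$, and in time $n^{O(d)}$ from any duo-normalized FDFA for $L$.*

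In particular, $\mathrm{can}(L)$ is at most polynomially larger than the *smallest* normalized FDFA for $L$.

**Theorem 2 (MDPs).** *Given an MDP and a duo-normalized FDFA for $L$, the maximal and minimal probabilities of $L$, and strategies attaining them, can be computed in polynomial time.*

**Theorem 3 (Games).** *Deciding the winner of a game whose objective is given by an FDFA is*

1. *PSPACE-complete for normalized FDFAs;*
2. *EXPTIME-complete for duo-normalized FDFAs;*
3. *possible in time $n^{O(d)}$ for duo-normalized FDFAs. Moreover, there is $\varepsilon>0$ such that for every sufficiently large $d$, no algorithm solves the instances of diameter at most $d$ in time $O(n^{\varepsilon d})$.*

*All lower bounds hold with a one-state leading automaton.*

Theorems 1 and 3 rest on one construction. We extract from an FDFA a tree of nested safety automata, which we call a *tower*, and whose height is at most the diameter.

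Towers are modelled on the layered automata of Casares, Löding and Walukiewicz [9]. Their use in games follows the longest-suffix strategies of [9, 15]. The format of $\mathrm{can}(L)$, a chain of co-Büchi automata, is due to Ehlers and Schewe [11], who compute such chains from DPAs. What is new here is the extraction of these structures from FDFAs, and the resulting bounds. Baier, Klüppelholz and Spork [5] recently applied FDFAs to probabilistic model checking. As far as we know, the complexity of MDPs and games with FDFA objectives has not been determined before.

We do not settle whether $\omega$-regular languages can be learned, with ordinary membership and equivalence queries, in time polynomial in their smallest FDFA. Also, for duo-normalized FDFAs the bound in Theorem 1 is polynomial only when the diameter is bounded.

Section 2 fixes notation and Section 3 constructs towers. Sections 4, 5 and 6 prove the three theorems, and Section 7 lists open questions. Two routine proofs are in the appendix.

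## 2 Preliminaries

An *automaton structure* is a finite set of states with a partial deterministic transition function, written $x\cdot a$ and extended to words. A *loop* at $x$ is a possibly empty word $y$ with $x\cdot y=x$. The product $C\times D$ has an $a$-transition when both components have one. An *SCC* is a maximal strongly connected set of states, together with the transitions among them. It is *bottom* if no transition leaves it.

A *morphism* $\pi:D\to C$ maps states to states so that $\pi(x\cdot a)=\pi(x)\cdot a$ whenever $x\cdot a$ is defined. We say that $x$ *lies over* $\pi(x)$, and we use the same phrase for compositions of morphisms.

### 2.1 Families of DFAs

An FDFA $\mathcal F=(\mathcal Q,\{\mathcal P_q\})$ consists of a complete *leading* structure $\mathcal Q$ with an initial state, and a complete *progress* DFA $\mathcal P_q$ for each state $q$ of $\mathcal Q$. We write $\mathcal Q(u)$ and $\mathcal P_q(v)$ for the states reached from the initial ones. All states of $\mathcal Q$ are assumed reachable, and $N$ is the total number of states of $\mathcal F$.

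Let $v\in\Sigma^+$ and $q=\mathcal Q(u)$. The decomposition $(u,v)$ of $uv^\omega$ is *normalized* if $q\cdot v=q$. It is *duo-normalized* if in addition $\mathcal P_q(vv)=\mathcal P_q(v)$. It is *accepted* if $\mathcal P_q$ accepts $v$. Every ultimately periodic word has a duo-normalized decomposition.

As in [12], all FDFAs are saturated. In a *normalized FDFA*, all normalized decompositions of a word agree on acceptance. In a *duo-normalized FDFA*, all duo-normalized decompositions agree. Thus every normalized FDFA is also duo-normalized. Saturation can be checked in polynomial time [6].

For a state $p$ of $\mathcal P_q$ put
$$U_q=\{u : \mathcal Q(u)=q\},\qquad V_{q,p}=\{v\in\Sigma^+ : q\cdot v=q,\ \mathcal P_q(v)=p,\ p\cdot v=p\}.$$
We shall often use the following observation:
$$v\in V_{q,p}\text{ and }y\text{ is a loop at both }q\text{ and }p\quad\Longrightarrow\quad vy\in V_{q,p}.\tag{$*$}$$
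In particular $V_{q,p}$ is closed under concatenation. The next lemma is the two-sided form of the usual translation to Büchi automata [2, 7, 12].

**Lemma 4.** *Let $\mathcal F$ be a duo-normalized FDFA and $L$ its language. Every infinite word lies in some set $U_qV_{q,p}^\omega$. Such a set is contained in $L$ if $p$ is accepting, and is disjoint from $L$ otherwise. Whether $uw\in L$ depends only on $\mathcal Q(u)$ and $w$.*

The *value* $\mathrm{val}(q,w)$ of an infinite word $w$ is $1$ if $uw\in L$ for $u\in U_q$, and $0$ otherwise. Note that $\mathrm{val}(q,xw)=\mathrm{val}(q\cdot x,w)$.

### 2.2 The Wagner Hierarchy and the Diameter

Take a deterministic Muller automaton for $L$. An *alternating chain* is a sequence $T_1\supsetneq\dots\supsetneq T_r$ of reachable strongly connected sets of states that are alternately accepting and rejecting. The maximal length $d$ of such a chain depends only on $L$ [19]. By [12], it is the larger of the positive and negative diameter measures of any FDFA for $L$. We call $d$ the *diameter*, and use only its description by chains.

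By Lemma 4, $L$ has a nondeterministic Büchi automaton of size polynomial in $N$. Hence it has a DPA with polynomially many priorities [17], and so $d$ is polynomial in $N$.

### 2.3 Games and MDPs

A *game* is played on a finite graph $G$ whose edges are labelled by letters. Each vertex belongs to Player 0 or Player 1 and has an outgoing edge. Starting at an initial vertex, the owner of the current vertex chooses an edge. Player 1 wins if the resulting word is in $L$. Such games are determined.

In an *MDP* a controller chooses an action, and the next state is drawn from a rational distribution. Each transition is labelled by a letter. An *end component* is a set of states, with a nonempty set of actions at each, that is closed under these actions and strongly connected by them. We use two standard facts [4, Chapter 10]:

- Maximal end components and optimal reachability strategies can be computed in polynomial time.
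- For an $\omega$-regular objective there is an optimal finite-memory strategy.

## 3 Towers – Nested Safety Automata Inside an FDFA

Suppose a word stays forever in some strongly connected structure. If it explores that structure thoroughly, its value is determined. If it has the other value, it must eventually be confined to a more restrictive structure. A tower records these successive restrictions.

**Definition 5 (Tower).** A *tower* for $\mathcal F$ is a finitely branching rooted tree of automaton structures, called *frames*. The root is $\mathcal Q$, and every other frame has a morphism to its parent. A frame of depth $i$ has *sign* $i \bmod 2$. We require:

- **(T1)** Every frame $D$ other than the root is strongly connected. It has a state $e$, lying over some $q$ in $\mathcal Q$, and a nonempty loop $v$ at $e$, such that $\mathrm{val}(q,(vy)^\omega)=\mathrm{sign}(D)$ for every loop $y$ at $e$.
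- **(T2)** Let $\rho$ be an infinite run of a frame $C$ on $w$, starting over $q$. If $\mathrm{val}(q,w)\neq\mathrm{sign}(C)$, then some suffix of $\rho$ is the image of a run of a child of $C$.

**Lemma 6.** *Every tower has height at most $d$.*

*Proof.* Let $D_1,\dots,D_r$ be a branch below the root, and let $\mathcal M$ be a complete deterministic Muller automaton for $L$. Call a pair $(m,x)$ in $\mathcal M\times D_i$ *realized* if some word leads $\mathcal M$ to $m$ and leads $\mathcal Q$ to the state over which $x$ lies. Successors of realized pairs are realized. Since $D_i$ is strongly connected and $\mathcal M$ is complete, a bottom SCC of $\mathcal M\times D_i$ contains a pair over every state of $D_i$.

Let $S_1$ be a bottom SCC of $\mathcal M\times D_1$ consisting of realized pairs. Given $S_i$, choose a state $x$ of $D_{i+1}$ and a state $m$ with $(m,\pi(x))\in S_i$. Let $S_{i+1}$ be a bottom SCC of $\mathcal M\times D_{i+1}$ reachable from $(m,x)$. Then $S_{i+1}$ is mapped into $S_i$. So the projections $T_i$ of the $S_i$ to $\mathcal M$ are reachable, strongly connected and nested.

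Take $e$ and $v$ from (T1) for $D_i$. There is a cycle in $S_i$ that starts at a pair $(m,e)$, begins by reading $v$, and visits all of $S_i$. Its label is $vy$ for a loop $y$ at $e$. Hence $T_i$ is accepting exactly when $i$ is odd. The $T_i$ form an alternating chain, so $r\le d$. ∎

### 3.1 Duo-Normalized FDFAs

**Proposition 7.** *A duo-normalized FDFA has a tower with at most $N^{i+1}$ states at depth $i$. It can be built in time $n^{O(d)}$.*

*Proof.* The children of a frame $C$ are defined as follows. For each $q$, take those SCCs of $C\times\mathcal P_q$ that contain a state $(c,p)$ such that

- $c$ lies over $q$;
- $p$ is accepting if $\mathrm{sign}(C)=0$, and rejecting if $\mathrm{sign}(C)=1$;
- there is a nonempty loop $v$ at $(c,p)$ with $\mathcal P_q(v)=p$.

The morphism is the projection to $C$. We have $v\in V_{q,p}$, so (T1) follows from $(*)$ and Lemma 4.

For (T2), let $\rho$ and $w$ be as there. By Lemma 4, a suffix of $w$ factors as $v_1v_2\cdots$ with all $v_i$ in one set $V_{q,p}$. Here $\rho$ lies over $q$ at the cut points, and $p$ is accepting exactly when the value of $w$ is $1$. After merging consecutive factors we may assume that $\rho$ is in the same state $c$ at all cut points. Then every $v_i$ is a loop at $(c,p)$. So the SCC of $(c,p)$ is a child of $C$, and the suffix of $\rho$ is the image of a run in it.

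The children of $C$ have at most $N|C|$ states in total. The third condition above is a reachability test in $C\times\mathcal P_q\times\mathcal P_q$. By Lemma 6 the construction stops after at most $d$ levels. ∎

### 3.2 Normalized FDFAs

In Proposition 7, each level multiplies the size of a frame by up to $N$. Normalized acceptance lets us avoid this. The reason is that the progress DFAs then define a two-sided congruence.

**Proposition 8.** *A normalized FDFA has a tower in which every frame other than the root is a copy of one of at most $N^2$ structures $C_e$, each with at most $N^2$ states. The children of a copy of $C_e$ depend only on $e$. These structures and the children of each frame can be computed in polynomial time.*

*Proof.* A *path* is a pair $(q,x)$ with $x\in\Sigma^+$; its *target* is $q\cdot x$. Two paths $(q,x)$ and $(q,x')$ with the same target $r$ are *equivalent* if
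$$\mathrm{val}(q,(xy)^\omega)=\mathrm{val}(q,(x'y)^\omega)\quad\text{for all } y\in\Sigma^* \text{ with } r\cdot y=q.$$
This relation is clearly preserved by extending both paths on the right. It is also preserved by extending them on the left: if $z$ leads from $q'$ to $q$ and $y$ leads from $r$ to $q'$, then $\mathrm{val}(q',(zxy)^\omega)=\mathrm{val}(q,(xyz)^\omega)$. So the equivalence classes, which we call *arrows*, can be multiplied whenever their endpoints match.

By normalization, $\mathrm{val}(q,(xy)^\omega)=1$ exactly when $\mathcal P_q$ accepts $xy$. Hence the arrow of $(q,x)$ is determined by $q$, $q\cdot x$ and $\mathcal P_q(x)$. There are thus at most $N^2$ arrows, and their multiplication table can be computed by DFA equivalence tests. An arrow from $q$ to $q$ has a well-defined value, namely $\mathrm{val}(q,x^\omega)$ for any representative $x$.

Let $e$ be an arrow with $ee=e$. The states of $C_e$ are the arrows $x$ such that $ex=x$ and $xy=e$ for some arrow $y$. The letter $a$ leads from $x$ to $xa$ if $xa$ is again a state. A representative of $x$ leads from $e$ to $x$, and a representative of $y$ leads back. So $C_e$ is strongly connected. Taking targets is a morphism $C_e\to\mathcal Q$.

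The children of the root are the structures $C_f$ with $f$ of value $1$. A copy of $C_e$ has one child for each pair $(c,f)$ in which

- $c$ is a state of $C_e$;
- $ff=f$ and $cf=c$;
- the value of $f$ differs from that of $e$.

This child is a copy of $C_f$ with the morphism $x\mapsto cx$. To see that $cx$ is a state of $C_e$, take $y,y'$ with $xy=f$ and $cy'=e$. Then $ecx=cx$ and $cxyy'=cfy'=e$. The sign of every copy of $C_f$ is the value of $f$.

For (T1) in $C_f$, take the state $f$ and a representative $v$ of $f$. If $y$ is a loop at that state, then $vy$ also represents $f$.

For (T2), start from the factorization $v_1v_2\cdots$ used in the proof of Proposition 7. By Ramsey's theorem we can drop a prefix and merge factors so that all $v_i$ represent the same arrow $f$, with $ff=f$. Since $v_i\in V_{q,p}$, the value of $f$ is the value of the word. If the frame is a copy of $C_e$, then $cf=c$, because $\rho$ is in state $c$ at every cut point. So $f$ gives a child. Finally, $v_1v_2\cdots$ can be read in $C_f$ from the state $f$, and the image of this run is the suffix of $\rho$. ∎

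### 3.3 Following the Oldest Lift

Condition (T2) promises a run in a child but does not say which one. Such a run can be found online, as in [9, 15].

Let $\rho$ be a run of a structure $C$, and fix finitely many structures with morphisms to $C$. A *lift* is a run of one of them that starts at some time and lies over $\rho$ from then on. It continues until a transition is missing, at which point it *dies*. The *oldest-lift rule* is this: whenever no lift is being followed, pick a currently alive lift with the earliest start, if there is one, and follow it until it dies.

**Lemma 9.** *If some lift never dies, then the rule eventually follows a lift that never dies.*

*Proof.* Suppose a lift that starts at time $t$ never dies. Every lift picked after time $t$ started no later than $t$. There are finitely many such lifts, and each dies at most once. ∎

## 4 A Canonical Form of Polynomial Size

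Let $\sim_L$ be the right congruence of $L$, so that $u\sim_L u'$ if $uw\in L\Leftrightarrow u'w\in L$ for all $w$. Let $\mathcal R$ be its automaton structure. By Lemma 4 there is a morphism $\mathcal Q\to\mathcal R$, so every state of a tower lies over a class of $\sim_L$.

Given a tower, let $L_j$ be the set of words $uw$ such that $w$ has an infinite run in some frame of depth $j$, starting over the class of $u$. Then $\Sigma^\omega=L_0\supseteq L_1\supseteq\cdots$. Applying (T2) to a run in a deepest possible frame gives:

> A word is in $L$ if and only if the largest $j$ for which it belongs to $L_j$ is odd.

The tower depends heavily on the FDFA, but these languages do not.

**Lemma 10.** *The languages $L_j$ depend only on $L$.*

*Proof.* Let $\mathcal T$ and $\mathcal T'$ be towers of two FDFAs for $L$. Say that a state $x'$ of $\mathcal T'$ *matches* a state $x$ of $\mathcal T$ if both lie over the same class of $\sim_L$, and every word that can be read from $x$ can be read from $x'$. In that case $x'\cdot a$ matches $x\cdot a$ whenever the latter is defined.

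We show by induction that for each frame $D$ of $\mathcal T$ there is a frame $D'$ of $\mathcal T'$, of the same depth, such that every state of $D$ is matched by a state of $D'$. By symmetry this proves the lemma. The claim holds for the roots, which are complete and contain a state over every class.

Suppose it holds for $D$ and $D'$, and let $E$ be a child of $D$. Every state of $E$ is matched by a state of $D'$. Hence $E\times D'$ has a bottom SCC $S$ consisting of matching pairs. Take $e$ and $v$ from (T1) for $E$, and a pair $s=(e,x')$ in $S$.

We build a cycle in $S$ at $s$, beginning with $v$. Consider all states of children of $D'$ that lie over $x'$, and run each of them along the path built so far. As long as one of these runs is alive and can be killed by continuing inside $S$, continue in that way. This happens finitely often. Then return to $s$, and let $z$ be the label of the cycle.

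By (T1), $z^\omega$ has value $\mathrm{sign}(E)$, which differs from $\mathrm{sign}(D')$. By (T2) in $\mathcal T'$, a suffix of the run of $D'$ on $z^\omega$ from $x'$ is the image of a run in a child $E'$ of $D'$. That run survives a complete copy of $z$. By construction, at the end of this copy it is in a state that cannot be killed by any path of $S$ from $s$. Every word readable from $e$ labels such a path, so this state matches $e$. Since $E$ is strongly connected, every state of $E$ is matched in $E'$. ∎

A (transition-based) co-Büchi automaton accepts a word if some run takes finitely many rejecting transitions. It is *history-deterministic* if such a run can be chosen online for every accepted word. Abu Radi and Kupferman [1] give a polynomial-time algorithm that minimizes these automata and returns isomorphic outputs on equivalent inputs. We define $\mathrm{can}(L)$ as the sequence of its outputs for the nonempty languages among $L_1,L_2,\dots$.

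*Proof of Theorem 1.* By Lemma 10, $\mathrm{can}(L)$ depends only on $L$, and we saw that it determines $L$. By Lemma 6 it has at most $d$ members. It remains to construct a history-deterministic co-Büchi automaton for each $L_j$.

First compute $\mathcal R$. Two states of $\mathcal Q$ lie over the same class exactly when the FDFAs having them as initial states are equivalent, and this can be tested in polynomial time [12].

The automaton for $L_j$ has the states of $\mathcal R$ and those of the frames of depth $j$. Its initial state is that of $\mathcal R$. The transitions of the frames are non-rejecting. In addition, for each class $r$ and letter $a$, there is a rejecting $a$-transition from every state over $r$ to every state over $r\cdot a$. This automaton recognizes $L_j$. It is history-deterministic by Lemma 9, applied to the run of $\mathcal R$.

For a duo-normalized FDFA, Proposition 7 gives the time bound. For a normalized FDFA we use Proposition 8 and keep only one copy of each $C_e$ that occurs at depth $j$. The set of such $e$ is computed from the corresponding set for depth $j-1$. The automaton then has at most $N+N^4$ states, and $d$ is polynomial in $N$. ∎

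DPAs translate into normalized FDFAs in polynomial time, and the latter are closed under Boolean operations by products [2]. This gives the following consequence.

**Corollary 11.** *For fixed $k$, the canonical form of a Boolean combination of $k$ DPAs or normalized FDFAs has polynomial size and can be computed in polynomial time.*

## 5 Markov Decision Processes

A random run explores its end component thoroughly, so for MDPs there is no need to descend a tower. One progress automaton at a time is enough. The argument adapts the classical end-component analysis [4].

Let $M$ be an MDP. For each $q$ form the product MDP $M_q=M\times\mathcal Q\times\mathcal P_q$. Call a state $(s,q,p)$ of $M_q$ *good* if

- $p$ is accepting; and
- some end component of $M_q$ contains a nonempty cycle through $(s,q,p)$ whose label $v$ satisfies $\mathcal P_q(v)=p$.

Let $W$ be the set of states $(s,q)$ of $M\times\mathcal Q$ for which some $(s,q,p)$ is good.

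**Proposition 12.** *The maximal probability of $L$ in $M$ equals the maximal probability of reaching $W$ in $M\times\mathcal Q$.*

*Proof.* Suppose the controller has reached $(s,q)\in W$, with witnesses $p$, $v$ and an end component $E$. It now tracks the state of $M_q$, starting from $(s,q,p)$, and chooses uniformly among the actions of $E$. Almost surely the cycle labelled $v$ is traversed infinitely often. The remaining word then has the form $y_0(vy_1)(vy_2)\cdots$, where every $y_i$ is a loop at both $q$ and $p$. By $(*)$ the whole word lies in $U_qV_{q,p}^\omega\subseteq L$.

Conversely, fix a DPA $\mathcal D$ for $L$ and an optimal finite-memory strategy. Consider the finite Markov chain whose states record the state of $M$, the memory, and the states of $\mathcal Q$ and $\mathcal D$. The probability of $L$ is the probability of reaching a bottom SCC $B$ whose set of $\mathcal D$-states is accepting. It suffices to show that every such reachable $B$ contains a state that projects into $W$.

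Take a state $b\in B$, with components $s$ in $M$ and $q$ in $\mathcal Q$. Let $u$ label a path to $b$, and let $\iota$ be the initial state of $\mathcal P_q$. Choose a cycle at $b$ that traverses all of $B$ and leads $(b,\iota)$ into a bottom SCC $B'$ of $B\times\mathcal P_q$. After replacing the cycle by a power of itself, its label $v$ satisfies $\mathcal P_q(vv)=\mathcal P_q(v)$. Call this state $p$.

The word $uv^\omega$ is in $L$, because the cycle traverses all of $B$. Its decomposition $(u,v)$ is duo-normalized, so $p$ is accepting. The projection of $B'$ to $M_q$, with the actions used by the strategy, is an end component. It contains a cycle through $(s,q,p)$ labelled $v$. Hence $(s,q,p)$ is good. ∎

*Proof of Theorem 2.* In the definition of a good state it is enough to consider maximal end components $E$. The required cycle exists exactly when $E\times\mathcal P_q$ has a nonempty path from $((s,q,p),\iota)$ to $((s,q,p),p)$. So $W$ can be computed in polynomial time, and then so can an optimal strategy for reaching it. The first half of the proof above extends this to an optimal randomized strategy for $L$, with $O(N^2)$ memory states. For the minimal probability, complement $\mathcal F$ by exchanging accepting and rejecting states. ∎

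## 6 Games

An adversary, unlike chance, can keep the play inside a small frame. All levels of the tower therefore matter in games.

### 6.1 Upper Bounds

**Proposition 13.** *Games with duo-normalized objectives can be solved in time $n^{O(d)}$. In particular they are in EXPTIME.*

*Proof.* Take the tower of Proposition 7. We define a parity game on pairs $(g,x)$, where $g$ is a vertex of $G$ and $x$ is a state of some frame. It starts at the initial vertex and the initial state of $\mathcal Q$. A round has two phases.

1. As long as some state of a child frame lies over $x$, the player whose number is the sign of the children replaces $x$ by such a state.
2. The owner of $g$ chooses an edge, say with label $a$. Let $i$ be the greatest depth at which $x$, or the state over which it lies, has an $a$-transition. The round has priority $i$, and $x$ becomes the target of that transition.

Player 1 wins if the least priority that occurs infinitely often is odd.

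Suppose Player $b$ wins the original game. In phase 2 she follows her winning strategy, so the resulting word has value $b$. In phase 1, when she must extend a state of depth $i$, she applies the oldest-lift rule. She applies it to the run traced at depth $i$ since the state at that depth was last chosen (since the start, if $i=0$).

Let $i$ be the least priority that occurs infinitely often. From some round on, the state at depth $i$ follows an infinite run $\rho$ of one frame. Assume $i\bmod 2\neq b$. By (T2), some lift of $\rho$ to a child never dies. The choices at depth $i+1$ belong to Player $b$, so by Lemma 9 the state at that depth eventually follows such a lift. Then priority $i$ occurs only finitely often, a contradiction. So Player $b$ wins the parity game, and the two games have the same winner.

The parity game has $n^{O(d)}$ vertices and $O(d)$ priorities. Parity games with $m$ vertices and at most $\log m$ priorities can be solved in time polynomial in $m$ [8]. Adding $2^{O(d)}$ dummy vertices if necessary gives the bound. Since $d$ is polynomial in $N$, this is at most exponential time. ∎

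For normalized FDFAs the tower may still have exponentially many branches, but each frame is small. We traverse it depth first, in the style of Zielonka's algorithm [20].

**Proposition 14.** *Games with normalized objectives are in PSPACE.*

*Proof.* Take the tower of Proposition 8. An *arena over* a frame $C$ is a subgraph $A$ of $G\times C$ in which every vertex has an outgoing edge. A play that starts over $q$ and has label $w$ is won by Player $\mathrm{val}(q,w)$. Removing a prefix of a play does not change its winner. We compute the winning regions of an arena over $C$ recursively, starting with $G\times\mathcal Q$.

Let $b=\mathrm{sign}(C)$, and let $D$ be a child of $C$. Consider the pairs $(g,x)$ with $x$ in $D$ and $(g,\pi(x))$ in $A$. An edge of $A$ leaving $(g,\pi(x))$ either lifts to an edge between such pairs or *kills* $x$. Let $A_D$ consist of the pairs from which Player $b$ cannot force a killing edge. This is an arena over $D$, and in it Player $b$ keeps all the moves she has in $A$. We solve each $A_D$ recursively. There are two cases.

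*Case 1: Player $1-b$ wins from some $(g,x)$ in some $A_D$.* Then he wins from $(g,\pi(x))$ in $A$, and also from every vertex from which he can force the play there. Remove all these vertices. What remains is an arena that he cannot leave, and that Player $b$ can leave only into a vertex she loses. Its winning regions are therefore winning in $A$ too, and we repeat the procedure on it.

*Case 2: Player $b$ wins everywhere in every $A_D$.* Then she wins everywhere in $A$, as follows. She applies the oldest-lift rule. While the current pair is in $A_D$, she follows her winning strategy there. When it is outside $A_D$, she forces a killing edge. When there is no lift, she moves arbitrarily. If some lift is followed forever, the pair stays in $A_D$ from the moment the lift was picked, and she wins. Otherwise every lift dies, by Lemma 9, and the play has value $b$ by (T2).

The recursion has depth at most $d+1$. Each level stores a subgraph of $G\times C$ and the index of a child. Both have polynomial size. ∎

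### 6.2 Lower Bounds

For normalized FDFAs we use a game for quantified Boolean formulas that is essentially due to Hunter and Dawar [13].

**Proposition 15.** *Games are PSPACE-hard for normalized FDFAs with a one-state leading automaton.*

*Proof.* Take a closed quantified formula with a CNF matrix and variables $x_1,\dots,x_k$, where $x_k$ is outermost. In each round, Player 0 picks a clause, producing a neutral letter. Player 1 then picks a literal of that clause, producing this literal as a letter.

Let $i$ be the largest index such that a literal of $x_i$ occurs infinitely often. The word is in $L$ if either $x_i$ is existential and exactly one of its two literals recurs, or $x_i$ is universal and both recur. If no literal recurs, the word is rejected.

Membership of $uv^\omega$ depends only on the largest index in $v$ and on which of its literals occur in $v$. A progress DFA with $3k+1$ states records this, and all decompositions agree. Player 1 wins exactly when the formula is true (see the appendix). ∎

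A duo-normalized FDFA can do more. It can use one copy of the period to select a DFA, and run that DFA on the following copies. An adversary who controls the selection then forces the other player to satisfy many DFAs simultaneously.

A *block game* consists of a game graph $H$ over an alphabet $\Gamma$, an initial vertex, a target vertex, and complete DFAs $D_1,\dots,D_k$. The play stops at the target. Player 1 wins if it gets there with a label accepted by every $D_t$.

**Lemma 16.** *A block game can be converted in polynomial time into a game with the same winner whose objective is a duo-normalized FDFA. This FDFA has a one-state leading automaton, $1+\sum_t(|D_t|+1)$ progress states, and diameter at most $2k+1$.*

*Proof.* Add the *numerals* $1,\dots,k$ to the alphabet. Give the target vertex to Player 0, and replace its outgoing edges by $k$ edges to the initial vertex, one for each numeral. A *block* is the $\Gamma$-word between two consecutive numerals. Let $L$ consist of the words in which some numeral recurs and, if $t$ is the largest recurring numeral, $D_t$ rejects only finitely many blocks.

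*The winner.* If Player 1 wins the block game, she repeats her strategy, and every block is accepted by every DFA. Otherwise Player 0 can ensure that each round is infinite or produces a block rejected by some $D_t$. In the second case he answers with such a numeral $t$. Then either no numeral recurs, or the largest recurring numeral $t$ follows infinitely many blocks rejected by $D_t$.

*The FDFA.* The progress DFA has an initial state $\iota$, which loops on $\Gamma$, and states $(t,s)$, where $s$ is a state of $D_t$ or $\bot$. Let $s_t$ be the initial state of $D_t$. The transitions are as follows.

- A numeral $t'$ leads to $(t',s_{t'})$ from $\iota$, and from every $(t,s)$ with $t<t'$.
- A numeral $t'\le t$ leads from $(t,s)$ to $(t,s_t)$ if $s$ is an accepting state of $D_t$, and to $(t,\bot)$ otherwise.
- Letters of $\Gamma$ act on $s$ as in $D_t$, and leave $\bot$ unchanged.

The accepting states are the $(t,s)$ with $s\ne\bot$.

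Let $(u,v)$ be duo-normalized, so that all positive powers of $v$ lead to the same state. If $v$ has no numeral, this state is $\iota$, and $uv^\omega\notin L$. Otherwise let $t$ be the largest numeral in $v$. After its first occurrence, the run on $v^\omega$ checks every block against $D_t$, and each of these blocks recurs. So $v$ leads to $(t,\bot)$ exactly when $uv^\omega\notin L$. Hence the FDFA is saturated and recognizes $L$.

*The diameter.* The product of the $D_t$, extended to record the last event, recognizes $L$ with a Rabin condition of $k$ pairs. Pair $t$ requires the numeral $t$ infinitely often, and allows larger numerals and blocks rejected by $D_t$ only finitely often. If two nested sets satisfy the same pair, so does every set between them. An alternating chain therefore contains at most $k$ accepting sets, and has length at most $2k+1$. ∎

We now spread the tape of an alternating machine over the DFAs, as in lower bounds for intersection problems [18].

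*Proof of Theorem 3.* Propositions 13–15 give the upper bounds and item 1. It remains to prove the lower bounds in items 2 and 3.

Let $T$ be an alternating Turing machine with a read-only input of length $m$ and a binary work tape of $k\ell$ cells. We build a block game. Its vertices record the control state and the two head positions.

In each step, Player 1 announces the bit under the work head. A transition is then chosen, by Player 1 in existential states and by Player 0 in universal ones. Its edge is labelled with the work-head position, the announced bit and the written bit. All other edges carry a neutral letter. Accepting states of $T$ lead to the target, and rejecting states lead to a sink.

The DFA $D_t$ stores the $t$-th group of $\ell$ cells. It moves to a rejecting sink on a false announcement about these cells, and its other $2^\ell$ states are accepting. Player 1 cannot win after a false announcement. So she wins the block game exactly when $T$ accepts.

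Take $\ell=1$ and $k$ polynomial in $m$. Alternating polynomial space equals EXPTIME [10], so Lemma 16 gives item 2.

Now take $\ell=\lceil\log_2 m\rceil$. The simulation of deterministic time by alternating space [10] stores only a time step, a tape position and $O(\log m)$ further bits. So there is an absolute integer constant $c$ such that every language in $\mathrm{DTIME}(m^j)$ is accepted by a machine as above with $k=cj$. For a fixed machine, the resulting game has size $O(m^2)$, can be built in time $O(m^3)$, and has diameter at most $2cj+1$.

Given a large $d$, let $j=\lfloor(d-1)/(2c)\rfloor$, so that $2cj+1\le d\le 3cj$. Put $\varepsilon=1/(12c)$. An $O(n^{\varepsilon d})$ algorithm for diameter at most $d$ would decide every language in $\mathrm{DTIME}(m^j)$ in time $O(m^3+m^{j/2})$. This contradicts the time hierarchy theorem. ∎

## 7 Discussion

For normalized FDFAs, canonicity costs only a polynomial, once the canonical object is allowed to be a chain of co-Büchi automata. The further exponential saving of duo-normalized acceptance is free for MDPs. For games it is paid for through the diameter, which [12] introduced as a measure of expressiveness and which turns out to be the exponent of the running time. Parity games with $d$ priorities, by contrast, can be solved in time $f(d)\cdot n^{O(1)}$ [8].

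Two questions remain open here. The first is whether duo-normalized FDFAs of unbounded diameter have some canonical form computable in polynomial time. If P $\ne$ PSPACE, such a form cannot make the Wagner level easy to read off [12]. The second is whether $\mathrm{can}(L)$ can be learned in polynomial time from ordinary membership and equivalence queries. By Theorem 1, a positive answer would give a learner for all $\omega$-regular languages that is polynomial in the smallest normalized FDFA.

## A Omitted Proofs

*Proof of Lemma 4.* Consider an ultimately periodic word in $U_qV_{q,p}^\omega$. Two cut points of its factorization lie in the periodic part, at the same position modulo the period. So the word equals $xy^\omega$ with $x\in U_qV_{q,p}^*\subseteq U_q$ and $y\in V_{q,p}^+\subseteq V_{q,p}$. The decomposition $(x,y)$ is duo-normalized and $\mathcal P_q(y)=p$. By saturation, $\mathcal F$ accepts the word exactly when $p$ is accepting.

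Conversely, every ultimately periodic word has a duo-normalized decomposition, and so lies in one of the sets $U_qV_{q,p}^\omega$.

These sets are $\omega$-regular, and every nonempty $\omega$-regular language contains an ultimately periodic word. Hence they cover $\Sigma^\omega$, and the sets with accepting $p$ are disjoint from those with rejecting $p$. The union of the former is $L$.

Finally, suppose $uw\in U_qV_{q,p}^\omega$. We can choose the factorization so that its first factor extends $u$. Replacing $u$ by any $u'$ with $\mathcal Q(u')=\mathcal Q(u)$ then keeps the word in the same set. ∎

*Correctness of the game in Proposition 15.* For an assignment $\alpha$ to $x_{i+1},\dots,x_k$, let $G_\alpha$ be the game obtained by deleting the clauses satisfied by $\alpha$ and all literals of these variables. A player who cannot move loses. We show by induction on $i$ that Player 1 wins $G_\alpha$ exactly when the formula is true under $\alpha$.

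For $i=0$, either no clause remains or Player 0 can pick an empty clause, so the claim holds. For $i>0$, write $G_\beta$ for the game obtained by further setting $x_i=\beta$. There are four cases.

- *$x_i$ is existential, and the formula is true for $x_i=\beta$.* Player 1 picks the literal of $x_i$ made true by $\beta$ whenever the clause contains it. In the other rounds she follows her strategy for $G_\beta$. If she picks this literal infinitely often, she wins at index $i$. Otherwise she wins as in $G_\beta$.

- *$x_i$ is existential, and the formula is false for both values.* Player 0 keeps a current value $\beta$ and follows his strategy for $G_\beta$. If Player 1 picks a literal of $x_i$, it is the one made false by $\beta$. He then flips $\beta$ and restarts. If he flips infinitely often, both literals recur and he wins. Otherwise he wins as in the last $G_\beta$.

- *$x_i$ is universal, and the formula is true for both values.* Player 1 keeps a current value $\beta$ and follows her strategy for $G_\beta$. When the clause contains the literal of $x_i$ made true by $\beta$, she picks it, flips $\beta$ and restarts. If she flips infinitely often, both literals recur and she wins. Otherwise she wins as in the last $G_\beta$.

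- *$x_i$ is universal, and the formula is false for $x_i=\beta$.* Player 0 follows his strategy for $G_\beta$, and repeats his clause whenever Player 1 picks a literal of $x_i$. Only the literal made false by $\beta$ is available to her. If it recurs, he wins at index $i$. Otherwise he wins as in $G_\beta$. ∎
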